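\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem*{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cp}{\mathbb{C}}
\newcommand{\nt}{\mathfrak{n}}
\newcommand{\gt}{\mathfrak{g}}
\newcommand{\htt}{\mathfrak{h}}
\newcommand{\pt}{\mathfrak{p}}
\newcommand{\qt}{\mathfrak{q}}
\newcommand{\Ua}{\mathrm{U}}
\newcommand{\Sa}{\mathrm{S}}
\DeclareMathOperator{\JSpec}{JSpec}
\DeclareMathOperator{\PSpec}{PSpec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}

\title{A short proof of the orbit method\\ for locally nilpotent Lie algebras}
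\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\nt$ be a complex Lie algebra which is the union of an increasing sequence of finite-dimensional nilpotent subalgebras. M.~Ignatyev and A.~Petukhov proved that the primitive spectrum of $\Ua(\nt)$ is homeomorphic to the primitive Poisson spectrum of $\Sa(\nt)$, and that all points of both spaces come from linear forms on $\nt$. We give a short deduction of their theorem from the classical finite-dimensional case. The main step, which attaches a linear form to a primitive ideal, rests on a single determinant, obtained by evaluating a Capelli polynomial on a simple module.
\end{abstract}

\tableofcontents

\section{Introduction}

All algebras in this paper are complex. A Lie algebra $\nt$ is called \emph{locally nilpotent} if it is the union of an increasing sequence of finite-dimensional nilpotent subalgebras. Our subject is the relation between the space $\JSpec\Ua(\nt)$ of primitive ideals of its enveloping algebra and the space $\PSpec\Sa(\nt)$ of primitive Poisson ideals of its symmetric algebra.

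For finite-dimensional $\nt$ this relation is described by J.~Dixmier's algebraic form of A.~Kirillov's orbit method. A linear form $\lambda\in\nt^*$ determines a primitive ideal $J(\lambda)\subset\Ua(\nt)$ and a primitive Poisson ideal $I(\lambda)\subset\Sa(\nt)$, and in this way both spectra are identified with the space of coadjoint orbits \cite{Dixmier}. The bicontinuity of this identification was established by N.~Conze \cite{Conze}. M.~Ignatyev and A.~Petukhov defined $I(\lambda)$ and $J(\lambda)$ for every locally nilpotent $\nt$ (see Subsection~\ref{sst:ideals}) and obtained the following result \cite{IP}.

\begin{mainthm}
For every countable-dimensional locally nilpotent complex Lie algebra $\nt$,
\begin{itemize}
\item[\textup{i)}] the primitive ideals of $\Ua(\nt)$ are exactly the ideals $J(\lambda)$, $\lambda\in\nt^*$;
\item[\textup{ii)}] the primitive Poisson ideals of $\Sa(\nt)$ are exactly the ideals $I(\lambda)$, $\lambda\in\nt^*$;
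\item[\textup{iii)}] $I(\lambda)\mapsto J(\lambda)$ is a well-defined homeomorphism $\PSpec\Sa(\nt)\to\JSpec\Ua(\nt)$.
\end{itemize}
\end{mainthm}

The difficult point is that a primitive ideal $P$ has the form $J(\lambda)$. The proof in \cite[Subsections 2.7, 3.3, 3.4]{IP}, which is the only one known to us, passes to the skew field of fractions of $\Ua(\nt)/P$. It studies descending chains of subfields in order to show that the centers at distant finite levels are linearly disjoint. It then applies a theorem on generic central generation of primitive ideals and a dimension formula for moment maps.

We need none of these steps. A determinant computation gives elements $a_1,a_2,\ldots\notin P$ such that every ideal strictly containing $P$ contains one of them. It then suffices to find $\lambda$ with $P\subset J(\lambda)$ and $a_i\notin J(\lambda)$ for all $i$, and the Nullstellensatz provides such a form. The proof that $J(\lambda)$ is primitive also becomes shorter: instead of building a chain of simple modules, we only check that one left ideal is proper. Apart from elementary facts, we use only the Jacobson density theorem and the finite-dimensional theory stated in Subsection~\ref{sst:orbit}, which is the starting point of \cite{IP} as well. No result of \cite{IP} is assumed.

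Several ingredients come from earlier work. The existence of the $a_i$ is known as the \emph{countable separation property}. It was studied for Noetherian algebras by J.~Dixmier \cite{Dixmier77} and R.~Irving \cite{Irving}. In the generality needed here it is a theorem of A.~Petukhov \cite[Theorem 1]{Petukhov}, and a closely related statement for prime algebras is due to P.~Ara and J.~Bell \cite[Lemma 3.1]{AraBell}. These two papers argue by induction on dimension and do not derive the orbit method. Our proof by a closed formula adapts Yu.~Razmyslov's test for linear dependence by Capelli polynomials (see \cite{BresarKlep}). From \cite{IP} we take the idea of choosing $\lambda$ by inverting countably many functions, the statement of Corollary~\ref{coro:restriction}, and the bimodule in the proof of Lemma~\ref{lemm:codim1}, which appears there in two separate cases.

Section~\ref{sect:prelim} contains the determinant computation, the classical results we quote, and a lemma on ideals of codimension one in nilpotent Lie algebras. The theorem is proved in Section~\ref{sect:main}. At the end we also recover the criterion of \cite{IP} for primitivity in terms of the skew field of fractions.

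\section{Preliminaries}\label{sect:prelim}

\subsection{Jacobson and Poisson spectra}\label{sst:spectra}

Here we fix terminology. Associative algebras have a unit, ideals are two-sided unless they are called left, and ``countable'' includes ``finite''.

The annihilators of simple left modules over an algebra $A$ are its \emph{primitive} ideals; they form the set $\JSpec A$. Intersections of primitive ideals are called \emph{radical}, and ideals $P$ for which $A/P$ is a domain are called \emph{completely prime}. Primitive ideals and completely prime ideals are prime. In any ring, the intersection of all prime ideals consists of nilpotent elements, and an ideal consisting of nilpotent elements lies in every primitive ideal.

For a Lie algebra $\nt$, the Lie bracket extends to a Poisson bracket on $\Sa(\nt)$. An ideal $I$ is \emph{Poisson} if $\{x,I\}\subset I$ for all $x\in\nt$. Each maximal ideal of $\Sa(\nt)$ contains a largest Poisson ideal. The ideals so obtained are the \emph{primitive Poisson} ideals; they form the set $\PSpec\Sa(\nt)$. Both spectra are topologized by the same rule: an ideal lies in the closure of a family of ideals if and only if it contains their intersection.

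We will also use the following observation. If $D$ is a locally nilpotent operator, then a subspace is $D$-stable if and only if it is stable under all $\exp(tD)$, $t\in\Cp$. Indeed, $\exp(tD)u$ is a polynomial in $t$ with coefficients $D^iu/i!$.

\subsection{Separating sequences}

This subsection concerns arbitrary algebras of countable dimension. The first lemma is the classical argument of Amitsur and Dixmier.

\begin{lemma}\label{lemm:schur}
Let $A$ be a countable-dimensional algebra.
\begin{itemize}
\item[\textup{i)}] If $M$ is a simple $A$-module, then $\End_AM=\Cp$. In particular, if $A$ is commutative, then its maximal ideals have codimension one.
\item[\textup{ii)}] If $A$ is a commutative domain and $f_1,f_2,\ldots\in A$ are nonzero, then some homomorphism $A\to\Cp$ vanishes at none of the $f_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Evaluation at a nonzero vector embeds the division algebra $\End_AM$ into $M$, so it has countable dimension. A nonscalar element $t$ of it would be transcendental, and the uncountably many elements $(t-c)^{-1}$, $c\in\Cp$, would be linearly independent. This proves (i). For (ii), apply (i) to a maximal ideal of $A[f_1^{-1},f_2^{-1},\ldots]$.
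\end{proof}

The \emph{Jacobson density theorem} states that if $M$ is a simple module over any algebra $A$ and $\End_AM=\Cp$, then every linear map from a finite-dimensional subspace of $M$ to $M$ is given by an element of $A$.

\begin{definition}
A \emph{separating sequence} for an ideal $P$ of $A$ is a countable family $a_1,a_2,\ldots$ of elements of $A\setminus P$ such that every ideal strictly containing $P$ contains some $a_i$.
\end{definition}

\begin{lemma}[cf.\ \cite{AraBell,Petukhov}]\label{lemm:capelli}
Every primitive ideal $P$ of a countable-dimensional algebra $A$ has a separating sequence.
\end{lemma}

\begin{proof}
We may assume that $P=0$. Let $M$ be a faithful simple $A$-module. Since $A$ is a countable union of finite-dimensional subspaces $E\neq0$, it suffices to find, for each such $E$, a nonzero element lying in every ideal $K$ with $K\cap E\neq0$.

As $M$ is faithful, the linear forms $v\mapsto\xi(vm)$, where $m\in M$ and $\xi\in M^*$, span $E^*$. Choose among them a basis $\varphi_i(v)=\xi_i(vm_i)$, $1\le i\le d$, of $E^*$. By Lemma~\ref{lemm:schur} and the density theorem, there are $x_1,\ldots,x_{d-1}\in A$ such that
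$$x_iw=\xi_{i+1}(w)\,m_i\quad\text{for all }w\in Em_{i+1}.$$
For a basis $v_1,\ldots,v_d$ of $E$, consider the value of the Capelli polynomial
\begin{equation}\label{eq:capelli}
a=\sum_{\sigma\in S_d}\sgn(\sigma)\,v_{\sigma(1)}x_1v_{\sigma(2)}x_2\cdots x_{d-1}v_{\sigma(d)}.
\end{equation}
Applying the factors to $m_d$ from right to left, we get
$$\xi_1(am_d)=\sum_{\sigma\in S_d}\sgn(\sigma)\,\varphi_1(v_{\sigma(1)})\cdots\varphi_d(v_{\sigma(d)})=\det(\varphi_i(v_j))\neq0,$$
so $a\neq0$. The expression \eqref{eq:capelli} is multilinear and alternating in the $v_j$, hence a change of basis multiplies $a$ by a nonzero scalar. If $K\cap E\neq0$, we can take a basis with $v_1\in K$, and therefore $a\in K$.
\end{proof}

\subsection{The orbit method in finite dimension}\label{sst:orbit}

In this subsection and the next, $\gt$ is a finite-dimensional nilpotent Lie algebra. Its adjoint group $G=\exp(\ad\gt)$ is a connected algebraic group, and it acts on $\gt^*$ by $g.\mu=\mu\circ g^{-1}$.

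A \emph{polarization} at $\mu\in\gt^*$ is a subalgebra $\pt$ which is a maximal isotropic subspace for the form $\beta_\mu(x,y)=\mu([x,y])$. By a result of M.~Vergne \cite[1.12.10]{Dixmier}, for every complete flag of ideals $\gt_1\subset\gt_2\subset\ldots\subset\gt$, the sum of the kernels of the forms $\beta_\mu|_{\gt_i}$ is a polarization at $\mu$. Given a polarization $\pt$, let $\Cp_\mu$ be the one-dimensional $\pt$-module defined by $\mu$, and put
$$V(\gt,\pt,\mu)=\Ua(\gt)\otimes_{\Ua(\pt)}\Cp_\mu.$$
We quote the following classical results.

\begin{theorem}\label{theo:fd}
\leavevmode
\begin{itemize}
\item[\textup{i)}] The annihilator $J(\mu)$ of $V(\gt,\pt,\mu)$ is independent of $\pt$ and is a maximal ideal of $\Ua(\gt)$ \textup{\cite[Section 6.1 and 4.7.4]{Dixmier}}.
\item[\textup{ii)}] The map $\mu\mapsto J(\mu)$ induces a homeomorphism $\gt^*/G\to\JSpec\Ua(\gt)$, where $\gt^*/G$ carries the quotient of the Zariski topology \textup{\cite[Chapter 6]{Dixmier}, \cite{Conze}}.
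\item[\textup{iii)}] Every prime ideal of $\Ua(\gt)$ is completely prime and radical \textup{\cite[3.7.2 and 3.1.15]{Dixmier}}.
\end{itemize}
\end{theorem}

By (i), we have $\theta(J(\mu))=J(\mu\circ\theta^{-1})$ for each automorphism $\theta$ of $\gt$. For $X\subset\gt^*$ put $J(X)=\bigcap_{\mu\in X}J(\mu)$. By (ii), the set $\{\mu\mid u\in J(\mu)\}$ is closed and $G$-stable for each $u\in\Ua(\gt)$, and
\begin{equation}\label{eq:closure}
J(X)\subset J(Y)\iff Y\subset\overline X\qquad\text{for all $G$-stable }X,Y\subset\gt^*.
\end{equation}

\subsection{Embeddings of nilpotent Lie algebras}

We now compare the ideals attached to a linear form and to its restriction. A proper subalgebra of $\gt$ is strictly smaller than its normalizer. Hence it can be joined to $\gt$ by a chain of subalgebras, each of which is an ideal of codimension one in the next, and it is enough to study one such step. Part (i) of the following lemma is a case of \cite[6.5.1]{Dixmier}.

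\begin{lemma}\label{lemm:codim1}
Let $\gt=\htt\oplus\Cp x$, where $\htt$ is an ideal. Let $\mu\in\gt^*$, $\nu=\mu|_\htt$ and $g_t=\exp(t\ad x)$.
\begin{itemize}
\item[\textup{i)}] One has $J(\mu)\cap\Ua(\htt)=\bigcap_{t\in\Cp}J((g_t.\mu)|_\htt)$.
\item[\textup{ii)}] If $L$ is a proper left ideal of $\Ua(\htt)$ containing $J(\nu)$, then $J(\mu)+\Ua(\gt)L\neq\Ua(\gt)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a complete flag of ideals of $\gt$ passing through $\htt$. Vergne's construction gives polarizations $\qt$ at $\nu$ and $\pt$ at $\mu$ with $\qt\subset\pt$. Let $v=1\otimes1\in V=V(\gt,\pt,\mu)$. The module $W=\Ua(\htt)v$ is a nonzero quotient of $V(\htt,\qt,\nu)$, so its annihilator is the maximal ideal $J(\nu)$. By the Poincar\'e--Birkhoff--Witt theorem, $\Ua(\gt)=\sum_ix^i\Ua(\htt)$ and $V=\sum_ix^iW$.

i) The space $J(\mu)\cap\Ua(\htt)$ is $\ad x$-stable and kills $W$, so it lies in $J(\nu)$. Conversely, any $\ad x$-stable subspace of $J(\nu)$ kills every $x^iW$, by induction on $i$ and the identity $ux=xu-[x,u]$. So it lies in $J(\mu)$. Thus $J(\mu)\cap\Ua(\htt)$ is the largest $\ad x$-stable subspace of $J(\nu)$. Since $\ad x$ is locally nilpotent, this subspace is $\bigcap_tg_t(J(\nu))=\bigcap_tJ((g_t.\mu)|_\htt)$.

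ii) Consider the $\Ua(\htt)$-bimodule
$$B=\Ua(\gt)/\bigl(J(\mu)+\Ua(\gt)J(\nu)\bigr).$$
It is nonzero, because both $J(\mu)$ and $J(\nu)$ kill $v$. Let $B_i$ be the image in $B$ of $F_i=\sum_{j\le i}x^j\Ua(\htt)$, where $F_{-1}=0$. For $u\in\Ua(\htt)$ we have $ux^i-x^iu\in F_{i-1}$. Hence the $B_i$ are subbimodules, and $u\mapsto x^iu$ induces a surjection of bimodules $\Ua(\htt)\to B_i/B_{i-1}$. Its kernel is an ideal containing $J(\nu)$, so $B_i/B_{i-1}$ is either zero or isomorphic to $\Ua(\htt)/J(\nu)$. It follows that $B$ is a nonzero free right $\Ua(\htt)/J(\nu)$-module. Therefore the space $\Ua(\gt)/(J(\mu)+\Ua(\gt)L)=B/BL$ is a direct sum of at least one copy of $\Ua(\htt)/L\neq0$.
\end{proof}

\begin{corollary}[cf.\ {\cite[Subsection 2.6]{IP}}]\label{coro:restriction}
For every subalgebra $\htt\subset\gt$ and every $G$-stable set $X\subset\gt^*$,
$$J(X)\cap\Ua(\htt)=J(X|_\htt),\quad\text{where }X|_\htt=\{\mu|_\htt\mid\mu\in X\}.$$
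\end{corollary}

\begin{proof}
For an ideal of codimension one, intersect the equalities of Lemma~\ref{lemm:codim1}(i) over $\mu\in X$. The set $X|_\htt$ is stable under the adjoint group of $\htt$, so the general case follows by induction along a chain of subalgebras.
\end{proof}

\section{Locally nilpotent Lie algebras}\label{sect:main}

In this section we define the ideals $I(\lambda)$ and $J(\lambda)$, prove that $J(\lambda)$ is primitive, and then show that there are no other primitive ideals.

Let $\nt=\bigcup_k\nt_k$ be locally nilpotent. Refining the chain, we assume that $\nt_0=0$ and that each $\nt_k$ is an ideal of codimension one in $\nt_{k+1}$; the chain is finite if $\dim\nt<\infty$. We write $\Ua_k=\Ua(\nt_k)$, and $\lambda_k=\lambda|_{\nt_k}$ for $\lambda\in\nt^*$.

\subsection{The ideals $I(\lambda)$ and $J(\lambda)$}\label{sst:ideals}

Each $\ad x$, $x\in\nt$, is locally nilpotent on $\nt$ and on $\Sa(\nt)$. Let $N_k$ be the group of automorphisms of $\nt$ generated by $\exp(\ad x)$, $x\in\nt_k$, and let $N=\bigcup_kN_k$. The group $N_k$ preserves $\nt_k$ and acts on it as the adjoint group of $\nt_k$.

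Let $X\subset\nt^*$ be $N$-stable. Denote by $I(X)\subset\Sa(\nt)$ the ideal of polynomials vanishing on $X$. Each $X|_{\nt_k}$ is $N_k$-stable, so by Corollary~\ref{coro:restriction} there is a unique ideal $J(X)$ of $\Ua(\nt)$ such that
$$J(X)\cap\Ua_k=J(X|_{\nt_k})\quad\text{for all }k.$$

\begin{definition}
For $\lambda\in\nt^*$ put $I(\lambda)=I(N.\lambda)$ and $J(\lambda)=J(N.\lambda)$.
\end{definition}

\begin{remark}\label{rem:same}
These are the ideals of \cite{IP}. Indeed, an ideal of $\Sa(\nt)$ is Poisson if and only if it is $N$-stable, so $I(\lambda)$ is the largest Poisson ideal vanishing at $\lambda$. Next, let $\gt\subset\nt$ be any finite-dimensional subalgebra. Then $I(\lambda)\cap\Sa(\gt)$ is the ideal of the set $(N.\lambda)|_\gt$, while $J(\lambda)\cap\Ua(\gt)=J((N.\lambda)|_\gt)$ by Corollary~\ref{coro:restriction}. So these two intersections correspond under the finite-dimensional orbit method, which is how $J(\lambda)$ is defined in \cite[Subsection 3.2]{IP}. In particular, $J(\lambda)$ does not depend on the chain.
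\end{remark}

By construction, $I(X)=\bigcap_{\lambda\in X}I(\lambda)$ and $J(X)=\bigcap_{\lambda\in X}J(\lambda)$. For $N$-stable sets $X,Y\subset\nt^*$, formula \eqref{eq:closure} gives
\begin{equation}\label{eq:order}
J(X)\subset J(Y)\iff Y|_{\nt_k}\subset\overline{X|_{\nt_k}}\ \text{ for all }k\iff I(X)\subset I(Y).
\end{equation}

\begin{lemma}\label{lemm:largest}
The ideal $J(\lambda)$ is the largest ideal $K$ of $\Ua(\nt)$ such that $K\cap\Ua_k\subset J(\lambda_k)$ for all $k$.
\end{lemma}

\begin{proof}
The set $(N.\lambda)|_{\nt_k}$ is the union of the sets $(N_l.\lambda_l)|_{\nt_k}$, $l\ge k$. Hence Corollary~\ref{coro:restriction} gives
$$J(\lambda)\cap\Ua_k=\bigcap_{l\ge k}\bigl(J(\lambda_l)\cap\Ua_k\bigr).$$
The right-hand side lies in $J(\lambda_k)$, and it contains $K\cap\Ua_k$ for every $K$ as in the statement.
\end{proof}

\begin{proposition}\label{prop:primitive}
All ideals $J(\lambda)$, $\lambda\in\nt^*$, are primitive.
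\end{proposition}

\begin{proof}
Put $L_0=J(\lambda_0)=0$ and $L_{k+1}=J(\lambda_{k+1})+\Ua_{k+1}L_k$. By Lemma~\ref{lemm:codim1}(ii) and induction, $L_k$ is a proper left ideal of $\Ua_k$. Hence $\bigcup_kL_k$ lies in a maximal left ideal $L$ of $\Ua(\nt)$, and $L$ contains every $J(\lambda_k)$.

Let $P$ be the annihilator of the simple module $\Ua(\nt)/L$, that is, the largest ideal contained in $L$. By Lemma~\ref{lemm:largest} we have $J(\lambda)\subset L$, so $J(\lambda)\subset P$. On the other hand, the ideal $(P\cap\Ua_k)+J(\lambda_k)$ of $\Ua_k$ lies in $L$ and is therefore proper. As $J(\lambda_k)$ is maximal, $P\cap\Ua_k\subset J(\lambda_k)$ for all $k$. Thus $P\subset J(\lambda)$, again by Lemma~\ref{lemm:largest}.
\end{proof}

\subsection{The orbit method for locally nilpotent Lie algebras}

It remains to attach a linear form to each primitive ideal. We first check that primitive quotients of $\Ua(\nt)$ are domains.

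\begin{lemma}\label{lemm:domain}
A prime radical ideal $P$ of $\Ua(\nt)$ is completely prime. In particular, this holds for every primitive ideal.
\end{lemma}

\begin{proof}
By Theorem~\ref{theo:fd}(iii), each prime ideal of $\Ua_k/(P\cap\Ua_k)$ contains all nilpotent elements of this algebra. So the set of nilpotent elements equals the intersection of the prime ideals. Taking the union over $k$, we see that the nilpotent elements of $R=\Ua(\nt)/P$ form an ideal. This ideal is zero because $P$ is radical. If $ab=0$ in $R$, then $(bra)^2=0$ for all $r\in R$. Hence $bRa=0$, and so $a=0$ or $b=0$ because $P$ is prime.
\end{proof}

\begin{proposition}\label{prop:onto}
If a completely prime ideal $P$ of $\Ua(\nt)$ has a separating sequence $a_1,a_2,\ldots$, then $P=J(\lambda)$ for some $\lambda\in\nt^*$.
\end{proposition}

\begin{proof}
Put $P_k=P\cap\Ua_k$ and $X_k=\{\mu\in\nt_k^*\mid P_k\subset J(\mu)\}$. The ideal $P_k$ is completely prime. By Theorem~\ref{theo:fd}, the set $X_k$ is closed and $N_k$-stable, and $P_k=J(X_k)$.

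The variety $X_k$ is irreducible. Indeed, its irreducible components $Y_1,\ldots,Y_r$ are stable under the connected adjoint group of $\nt_k$. The prime ideal $P_k=\bigcap_jJ(Y_j)$ equals some $J(Y_j)$, and then $X_k=Y_j$ by \eqref{eq:closure}. Moreover, $J(X_{k+1}|_{\nt_k})=P_k=J(X_k)$ by Corollary~\ref{coro:restriction}, so $X_{k+1}|_{\nt_k}$ is a dense subset of $X_k$, again by \eqref{eq:closure}. Thus the coordinate rings form a chain of domains $\Cp[X_0]\subset\Cp[X_1]\subset\ldots$. Their union $C$ is a domain and a quotient of $\Sa(\nt)$.

For each $i$ choose $k(i)$ with $a_i\in\Ua_{k(i)}$. Since $a_i\notin P_{k(i)}$, the set $\{\mu\in X_{k(i)}\mid a_i\in J(\mu)\}$ is a proper closed subset of $X_{k(i)}$. Take a nonzero $f_i\in\Cp[X_{k(i)}]$ vanishing on it. By Lemma~\ref{lemm:schur}(ii), some homomorphism $C\to\Cp$ vanishes at none of the $f_i$. Its composition with $\Sa(\nt)\to C$ is evaluation at a form $\lambda\in\nt^*$ such that $\lambda_k\in X_k$ and $f_i(\lambda_{k(i)})\neq0$. Consequently,
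$$P_k\subset J(\lambda_k)\ \text{ for all }k,\qquad a_i\notin J(\lambda_{k(i)})\ \text{ for all }i.$$
By Lemma~\ref{lemm:largest}, the ideal $J(\lambda)$ contains $P$ and contains no $a_i$. Hence $J(\lambda)=P$.
\end{proof}

We can now prove the theorem stated in the introduction.

\begin{proof}[Proof of the Theorem]
i) Each $J(\lambda)$ is primitive by Proposition~\ref{prop:primitive}. Conversely, a primitive ideal is completely prime by Lemma~\ref{lemm:domain} and has a separating sequence by Lemma~\ref{lemm:capelli}. So it equals some $J(\lambda)$ by Proposition~\ref{prop:onto}.

ii) By Lemma~\ref{lemm:schur}(i), the maximal ideals of $\Sa(\nt)$ are the kernels of evaluations at points $\lambda\in\nt^*$. By Remark~\ref{rem:same}, the largest Poisson ideal in such a kernel is $I(\lambda)$.

iii) Applying \eqref{eq:order} to two orbits, we see that $I(\lambda)=I(\mu)$ if and only if $J(\lambda)=J(\mu)$. Together with (i) and (ii), this shows that the map is a well-defined bijection. Every subset of $\PSpec\Sa(\nt)$ has the form $\{I(\lambda)\mid\lambda\in X\}$ with $X$ stable under $N$. The point $I(\mu)$ lies in its closure if and only if $I(X)\subset I(\mu)$. By \eqref{eq:order}, this is equivalent to $J(X)\subset J(\mu)$, that is, to $J(\mu)$ lying in the closure of $\{J(\lambda)\mid\lambda\in X\}$. So the bijection is a homeomorphism.
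\end{proof}

\subsection{Primitivity and the skew field of fractions}

Skew fields played no role above. For completeness we recover the criterion of \cite[Subsection 3.4]{IP}, through which the original proof passes. Let $P$ be a prime radical ideal of $\Ua(\nt)$. By Lemma~\ref{lemm:domain}, $R=\Ua(\nt)/P$ is an increasing union of Noetherian domains. It is therefore an Ore domain and has a skew field of fractions $Q$.

\begin{corollary}
The ideal $P$ is primitive if and only if the center of $Q$ is $\Cp$.
\end{corollary}

\begin{proof}
Let $P$ be primitive, and let $b^{-1}a$ be central in $Q$, where $a,b\in R$. Then $axb-bxa=0$ for all $x\in R$. If $a$ and $b$ were linearly independent, this would contradict the nonvanishing of \eqref{eq:capelli} for $d=2$. So $b^{-1}a\in\Cp$.

Conversely, suppose that the center of $Q$ is $\Cp$. Under left and right multiplication, $Q$ is a simple $Q\otimes R^{\mathrm{op}}$-module. Its endomorphisms are right multiplications by elements commuting with $R$, so they are scalars. Let $v_1,v_2,\ldots$ be a basis of $R$. By the density theorem, some $T_d\in Q\otimes R^{\mathrm{op}}$ kills $v_1,\ldots,v_{d-1}$ and sends $v_d$ to $1$. Clearing denominators, choose a nonzero $a_d\in R$ with $(a_d\otimes1)T_d\in R\otimes R^{\mathrm{op}}$. Every nonzero ideal of $R$ contains an element $v_d+\sum_{j<d}c_jv_j$ for some $d$ and some $c_j\in\Cp$. It then contains the image of this element under $(a_d\otimes1)T_d$, which is $a_d$. Thus $P$ has a separating sequence, and it is primitive by Propositions~\ref{prop:onto} and~\ref{prop:primitive}.
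\end{proof}

\begin{thebibliography}{Di2}

\bibitem[AB]{AraBell} P. Ara, J.P. Bell. Primitivity of prime countable-dimensional regular algebras. Proc. Amer. Math. Soc. \textbf{143} (2015), 2759--2766; arXiv:1308.5848.

\bibitem[BK]{BresarKlep} M. Bre\v{s}ar, I. Klep. A local-global principle for linear dependence of noncommutative polynomials. arXiv:1103.1884.

\bibitem[Co]{Conze} N. Conze. Espace des id\'eaux primitifs de l'alg\`ebre enveloppante d'une alg\`ebre de Lie nilpotente. J. Algebra \textbf{34} (1975), 444--450.

\bibitem[Di1]{Dixmier} J. Dixmier. Enveloping algebras. Grad. Stud. in Math. \textbf{11}, AMS, 1996.

\bibitem[Di2]{Dixmier77} J. Dixmier. Id\'eaux primitifs dans les alg\`ebres enveloppantes. J. Algebra \textbf{48} (1977).

\bibitem[IP]{IP} M. Ignatyev, A. Petukhov. The orbit method for locally nilpotent infinite-dimensional Lie algebras. J. Algebra \textbf{585} (2021), 501--557. Subsection numbers refer to arXiv:2004.01068.

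\bibitem[Ir]{Irving} R.S. Irving. Primitive ideals of certain Noetherian algebras. Math. Z. \textbf{169} (1979), 77--92.

\bibitem[Pe]{Petukhov} A. Petukhov. Countable separation property for associative algebras. arXiv:2510.25455.

\end{thebibliography}

\end{document}
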